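\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cOL}{\mathcal O_\Lambda}
\newcommand{\cAL}{\mathcal A_\Lambda}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
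\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\mr}{MR}
\newcommand{\Modf}{\Mod_{\mathrm{full},\mathrm{fd}}(\cAL)}
\newcommand{\Repf}{\Rep_{\mathrm{Pfd}}(\cOL)}

\title[Representations of higher-rank graph C$^*$-algebras]{A short proof of the Pythagorean classification of representations of higher-rank graph C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brothier, Sims and Wijesena classified the representations of finite Pythagorean dimension of the C$^*$-algebra of a row-finite locally convex higher-rank graph. For directed graphs they parametrised the irreducible ones by smooth manifolds. We give a short self-contained proof of both results. The classification follows from one observation: in a finite dimensional module, the preimage of a complete submodule is complete, because any two norms on a finite dimensional space are equivalent. No decomposition into irreducible modules is required.
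\end{abstract}

\maketitle

\section{Introduction}

The C$^*$-algebra $\cOL$ of a higher-rank graph $\Lambda$ \cite{KP00,RSY03} is rarely of type~I, so one cannot hope to list all of its irreducible representations. One can, however, list those generated by a finite dimensional subspace that is invariant under the adjoints of the generators. These are said to be \emph{finitely correlated}, or to have \emph{finite Pythagorean dimension}.

For Cuntz algebras such representations were introduced by Bratteli and Jorgensen \cite{BJ97}, and their commutants were described through completely positive maps in \cite{BJKW00}. Davidson, Kribs and Shpigel classified them by a canonical finite dimensional subspace \cite{DKS01}. Fuller simplified the key step of that work and extended it to product systems over $\N^k$ \cite{Ful11}. Starting instead from a construction of Brothier and Jones \cite{BJ19}, Brothier and Wijesena obtained an equivalence of categories and moduli spaces for $\cO_2$ \cite{BW23}. Brothier, Sims and Wijesena then treated higher-rank graphs \cite{BSW26}.

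\textbf{Purpose of this paper.}
We reprove the two main theorems of \cite{BSW26}, in their full generality, by a more direct route. Beyond elementary linear algebra and Hilbert space theory, we quote only the quotient manifold theorem.

\textbf{Strategy and main results.}
The adjoints of the generators of $\cOL$ satisfy relations that define a non-self-adjoint algebra $\cAL$. Every $\cAL$-module $H$ lifts to a representation $\Pi(H)\supset H$ of $\cOL$. A submodule of $H$ is \emph{complete} if it generates $\Pi(H)$, and a finite dimensional module is \emph{full} if it has no proper complete submodule. A representation has \emph{finite Pythagorean dimension} if it is isomorphic to the lift of a finite dimensional module.

\begin{theoremIntro}[{\cite{BSW26}}]\label{theo:A}
Let $\Lambda$ be a countable row-finite locally convex $k$-graph. Every representation $L$ of $\cOL$ of finite Pythagorean dimension has a smallest generating $\cAL$-submodule $\Sigma(L)$. The functors $\Pi$ and $\Sigma$ form an equivalence between the category $\Modf$ of full finite dimensional modules and the category $\Repf$ of representations of finite Pythagorean dimension. Both preserve irreducibility, isomorphism and unitary equivalence.
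\end{theoremIntro}

The arguments of \cite{DKS01,Ful11,BSW26} share a plan. One first proves that every nonzero submodule meets a given finite dimensional complete submodule; see \cite[Lemma~4.1]{DKS01} and \cite[Lemma~5.3]{BSW26}. One then assembles $\Sigma(L)$ from irreducible submodules and shows that it is complete and canonical. In \cite{BSW26} the morphisms are finally computed from this decomposition by Schur's lemma.

We replace all three steps by Lemma~\ref{lem:key}, whose proof takes a few lines. It implies that \emph{any morphism from a full module takes its values in every complete submodule of the target}. We may therefore take for $\Sigma(L)$ any complete submodule of least dimension. Applied to inclusions, the lemma shows that $\Sigma(L)$ is the smallest one. Applied to intertwiners, it shows that $\Sigma$ is a functor inverse to $\Pi$. The decomposition into irreducibles becomes a consequence (Proposition~\ref{prop:residual}). As in Fuller's proof of the intersection lemma, one finite dimensional estimate is applied along all paths at once. The gain comes from applying it to a quotient and to an arbitrary morphism.

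Now let $\Lambda$ be a directed graph, and let $d\in\N[\Lambda^0]$ be a finitely supported function $v\mapsto dv$ from the vertices to $\N$. Write $\Irr(d)$ for the set of irreducible modules on $\bigoplus_v\C^{dv}$ and $\sim_u$ for unitary equivalence. Let $\Spec(d)$ be the set of classes of irreducible representations $L$ such that $\Sigma(L)$ has dimension vector $d$. Let $\Spec(\infty)$ consist of the irreducible classes that do not have finite Pythagorean dimension. Put $D(v):=\sum_{e\in v\Lambda^1}d\,s(e)$, where $v\Lambda^1$ is the set of edges with range $v$.

\begin{theoremIntro}[{\cite{BSW26}}]\label{theo:B}
Let $\Lambda$ be a countable row-finite directed graph. The spectrum of $\cOL$ is the disjoint union of the sets $\Spec(d)$, $d\in\N[\Lambda^0]\sqcup\{\infty\}$. For $d\in\N[\Lambda^0]$, the functor $\Pi$ induces a bijection $\Irr(d)/{\sim_u}\to\Spec(d)$. When nonempty, $\Irr(d)/{\sim_u}$ is a smooth real manifold. Its dimension is
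\[
1+2\sum_{v\in\Lambda^0}dv\,(D(v)-dv),
\]
unless $d$ is the indicator function $\delta_v$ of a source $v$, in which case it is a single point.
\end{theoremIntro}

The exception for sources is absent from the statement in \cite{BSW26}. It is necessary, since the formula gives $-1$ in that case; see Section~\ref{sec:examples}.

The supporting material is not new. The lift is the direct limit of \cite{BJ19,BSW26}, a form of the minimal isometric dilation \cite{Pop89}; we index it by $\N^k$ instead of by trees. The manifold argument is that of \cite{BW23,BSW26}. We include proofs of both.

\section{Higher-rank graphs and their modules}

This section fixes notation and computes the distance from a vector to the subrepresentation generated by a submodule.

\subsection{Higher-rank graphs}
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $\deg:\Lambda\to\N^k$ such that, whenever $\deg\nu=m+n$, there is a unique factorisation $\nu=\lambda\mu$ with $\deg\lambda=m$ and $\deg\mu=n$. Its arrows are called paths. We write $r,s$ for the range and source, $\Lambda^n$ for the paths of degree $n$, and $vS$ for the paths of $S\subset\Lambda$ with range $v$. The elements of $\Lambda^0$ are the vertices, and those of $\Lambda^{e_1},\dots,\Lambda^{e_k}$ are the edges.

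Call a vertex $v$ an \emph{$i$-source} if $v\Lambda^{e_i}=\emptyset$. The graph is \emph{row-finite} if every $v\Lambda^{e_i}$ is finite. It is \emph{locally convex} if, for $j\neq i$, an edge of degree $e_j$ whose source is an $i$-source also has an $i$-source as its range.

\begin{center}\textbf{Throughout, $\Lambda$ is a row-finite locally convex $k$-graph.}\end{center}

For any path $\mu$ we have
\begin{equation}\label{eq:source}
r(\mu)\text{ is an $i$-source}\iff \deg(\mu)_i=0\text{ and }s(\mu)\text{ is an $i$-source}.
\end{equation}
The forward implication follows from the factorisation property, and the converse is local convexity applied edge by edge.

Let $\Lambda^{\le n}$ be the set of paths $\lambda$ with $\deg\lambda\le n$ such that $s(\lambda)$ is an $i$-source whenever $\deg(\lambda)_i<n_i$. It contains $\Lambda^n$. The following fact is standard \cite[Section~3]{RSY03}.

\begin{lemma}\label{lem:paths}
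Composition is a bijection from the set of composable pairs in $\Lambda^{\le m}\times\Lambda^{\le n}$ onto $\Lambda^{\le m+n}$.
\end{lemma}
\begin{proof}
Let $(\lambda,\mu)$ be such a pair. If $\deg(\lambda)_i<m_i$, then $\deg(\mu)_i=0$ and $s(\mu)$ is an $i$-source by \eqref{eq:source}. Hence $\lambda\mu\in\Lambda^{\le m+n}$ and $\deg\lambda=\deg(\lambda\mu)\wedge m$, which also gives injectivity.

Conversely, factor $\nu\in\Lambda^{\le m+n}$ as $\lambda\mu$ with $\deg\lambda=\deg\nu\wedge m$. Then $\deg\mu\le n$. If $\deg(\mu)_i<n_i$ or $\deg(\lambda)_i<m_i$, then $\deg(\nu)_i<m_i+n_i$, so $s(\mu)$ is an $i$-source. In the second case $\deg(\mu)_i=0$, so $s(\lambda)$ is an $i$-source by \eqref{eq:source}.
\end{proof}

\subsection{Modules and representations}

\begin{definition}
An \emph{$\cAL$-module}, or simply a \emph{module}, is a Hilbert space $H$ with bounded operators $(A_\lambda)_{\lambda\in\Lambda}$ such that:
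\begin{enumerate}
\item the $A_v$, $v\in\Lambda^0$, are the projections of an orthogonal decomposition $H=\bigoplus_vH_v$;
\item $A_{\lambda\mu}=A_\mu A_\lambda$ when $s(\lambda)=r(\mu)$;
\item $\sum_{e\in v\Lambda^{e_i}}A_e^*A_e=A_v$ when $v$ is not an $i$-source.
\end{enumerate}
A \emph{morphism} is a bounded linear map intertwining the $A_\lambda$, but not necessarily their adjoints. A \emph{submodule} is a closed subspace invariant under the $A_\lambda$; it is a module for the restricted operators. A module is \emph{irreducible} if it is nonzero and has no proper nonzero submodule.
\end{definition}

The algebra $\cAL$ of \cite{BSW26} is the closed algebra generated by a universal family of this kind; we only need its modules. Note that $A_\lambda$ maps $H_{r(\lambda)}$ into $H_{s(\lambda)}$ and vanishes on the other $H_v$. For every $n\in\N^k$,
\begin{equation}\label{eq:pyth}
\sum_{\lambda\in\Lambda^{\le n}}\|A_\lambda\xi\|^2=\|\xi\|^2\qquad(\xi\in H).
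\end{equation}
This is (1) and (3) when $n$ is $0$ or $e_i$, and it follows in general by induction from Lemma~\ref{lem:paths}.

A nondegenerate \emph{representation} of $\cOL$ is a Hilbert space $L$ with operators $(X_\lambda)_{\lambda\in\Lambda}$ such that the $X_\lambda^*$ make $L$ a module and $X_\lambda^*X_\lambda=X_{s(\lambda)}$ for all $\lambda$. These are exactly the Cuntz--Krieger relations defining $\cOL$. We always regard a representation as a module in this way. An \emph{intertwiner} is a bounded linear map intertwining both the $X_\lambda$ and the $X_\lambda^*$; in particular it is a morphism.

By \eqref{eq:pyth} the projections $X_\lambda X_\lambda^*$, $\lambda\in\Lambda^{\le n}$, sum strongly to $1$. They are therefore mutually orthogonal, and
\begin{equation}\label{eq:decomp}
L=\bigoplus_{\lambda\in\Lambda^{\le n}}X_\lambda L_{s(\lambda)},\qquad \xi=\sum_{\lambda\in\Lambda^{\le n}}X_\lambda X_\lambda^*\xi .
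\end{equation}

For a submodule $K$ of a module $H$ and $\xi\in H$, define $\rho_K(\xi)\ge0$ by
\[
\rho_K(\xi)^2:=\inf_{n\in\N^k}\ \sum_{\lambda\in\Lambda^{\le n}}\dist(A_\lambda\xi,K)^2 .
\]
This number does not change when $H$ is replaced by a larger module.

\begin{lemma}\label{lem:distance}
Let $K$ be a submodule of a representation $L$, and let $\gen K$ be the closed span of the spaces $X_\lambda K$, $\lambda\in\Lambda$. Then $\gen K$ is a subrepresentation, and $\dist(\xi,\gen K)=\rho_K(\xi)$ for all $\xi\in L$.
\end{lemma}
\begin{proof}
Put $K^n:=\bigoplus_{\lambda\in\Lambda^{\le n}}X_\lambda K_{s(\lambda)}$. Since $K=\bigoplus_vK_v$, the decomposition \eqref{eq:decomp} gives
\[
\dist(\xi,K^n)^2=\sum_{\lambda\in\Lambda^{\le n}}\dist(X_\lambda^*\xi,K)^2 .
\]
In particular, $\xi\in K^n$ if and only if $X_\lambda^*\xi\in K$ for all $\lambda\in\Lambda^{\le n}$. By Lemma~\ref{lem:paths}, the $K^n$ therefore increase with $n$, and $X_\mu^*K^{n+\deg\mu}\subset K^n$. Their union is dense in $\gen K$. This proves the distance formula and invariance under the $X_\mu^*$. Invariance under the $X_\mu$ is clear.
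\end{proof}

We call $\gen K$ the subrepresentation \emph{generated} by $K$.

\section{Lifting representations}

We now construct $\Pi(H)$ and establish its universal property. No dimension needs to be finite in this section.

\subsection{Construction of the lift}
Let $H$ be a module. Put $H^n:=\bigoplus_{\lambda\in\Lambda^{\le n}}H_{s(\lambda)}$, and write $[\lambda,\xi]$ for the vector $\xi\in H_{s(\lambda)}$ placed in the summand indexed by $\lambda$. By \eqref{eq:pyth} and Lemma~\ref{lem:paths}, the maps
\begin{equation}\label{eq:connect}
H^m\to H^{m+n},\qquad [\lambda,\xi]\mapsto\sum_{\mu\in s(\lambda)\Lambda^{\le n}}[\lambda\mu,A_\mu\xi]
\end{equation}
form a directed system of isometries. Let $\Pi(H)$ be its Hilbert space direct limit. We view each $H^n$, and in particular $H^0=H$, as a subspace of $\Pi(H)$. The symbol $[\lambda,\xi]$ is unambiguous there, because $\lambda\in\Lambda^{\le n}$ implies $s(\lambda)\Lambda^{\le n-\deg\lambda}=\{s(\lambda)\}$.

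\begin{proposition}\label{prop:lift}
There is a representation of $\cOL$ on $\Pi(H)$ given by $X_\nu[\lambda,\xi]=[\nu\lambda,\xi]$ if $s(\nu)=r(\lambda)$, and $X_\nu[\lambda,\xi]=0$ otherwise. The module $H$ is a submodule of $\Pi(H)$ and generates it.
\end{proposition}
\begin{proof}
Let $\nu\in\Lambda^{\le n}$. The formula maps the part of $H^m$ indexed by $s(\nu)\Lambda^{\le m}$ isometrically onto the part of $H^{n+m}$ indexed by $\nu\Lambda^{\le m}$, and kills the other summands. It commutes with the maps \eqref{eq:connect}, so it defines a partial isometry $X_\nu$ of $\Pi(H)$. By construction the $X_v$ are mutually orthogonal projections with sum $1$, $X_\nu^*X_\nu=X_{s(\nu)}$, and $X_\nu X_\mu=X_{\nu\mu}$ for composable paths.

By Lemma~\ref{lem:paths} the sets $\nu\Lambda^{\le m}$, $\nu\in\Lambda^{\le n}$, partition $\Lambda^{\le n+m}$. So the ranges of these $X_\nu$ are mutually orthogonal and span $\Pi(H)$. Taking $n=e_i$ and multiplying by $X_v$ gives relation (3).

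Finally, for $\xi\in H$, formula \eqref{eq:connect} reads $\xi=\sum_{\mu\in\Lambda^{\le n}}X_\mu A_\mu\xi$. Hence $X_\mu^*\xi=A_\mu\xi$, and $H$ is a submodule. It generates $\Pi(H)$ because $[\lambda,\xi]=X_\lambda\xi$.
\end{proof}

\subsection{Functoriality}

\begin{proposition}\label{prop:extend}
Every morphism $\theta$ from a module $H$ to a representation $(L,Y)$ extends uniquely to an intertwiner $T:\Pi(H)\to L$. If $\theta$ is isometric, then $T$ is an isometry onto $\gen{\theta H}$.
\end{proposition}
\begin{proof}
We are forced to set $T[\lambda,\xi]:=Y_\lambda\theta\xi$. By \eqref{eq:decomp} this defines on each $H^n$ a map of norm at most $\|\theta\|$, which is isometric if $\theta$ is. These maps are compatible with \eqref{eq:connect}, since
\[
\sum_{\mu\in s(\lambda)\Lambda^{\le n}}Y_{\lambda\mu}\theta A_\mu\xi
=Y_\lambda\sum_{\mu\in s(\lambda)\Lambda^{\le n}}Y_\mu Y_\mu^*\theta\xi=Y_\lambda\theta\xi .
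\]
They thus define a bounded map $T$ with $TX_\nu=Y_\nu T$ for all $\nu$. Summing over $\mu\in\Lambda^{\le\deg\nu}$, we also obtain
\[
Y_\nu^*T=\sum_\mu Y_\nu^*TX_\mu X_\mu^*=\sum_\mu Y_\nu^*Y_\mu TX_\mu^*=Y_{s(\nu)}TX_\nu^*=TX_\nu^* .
\]
The statement about the range follows from the formula for $T$.
\end{proof}

In particular a morphism $\theta:H\to K\subset\Pi(K)$ has a unique extension $\Pi(\theta):\Pi(H)\to\Pi(K)$, namely $[\lambda,\xi]\mapsto[\lambda,\theta\xi]$. This makes $\Pi$ a functor. The proposition also shows that any representation generated by a submodule $H$ is canonically unitarily equivalent to $\Pi(H)$. Our $\Pi$ is therefore the functor of \cite{BSW26}.

\section{Representation theory}

This section contains the new argument and the proof of Theorem~\ref{theo:A}.

\subsection{Complete submodules}

\begin{definition}\label{def:complete}
A submodule $K$ of a module $H$ is \emph{complete} if $\rho_K=0$ on $H$. A finite dimensional module is \emph{full} if it has no proper complete submodule.
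\end{definition}

If $K\subset H$ are submodules of a representation, then Lemma~\ref{lem:distance} shows that $K$ is complete in $H$ if and only if $\gen K=\gen H$. So Definition~\ref{def:complete} agrees with the introduction, and the complete submodules of a representation are those that generate it. Proposition~\ref{prop:residual} will show that our notion of fullness is the one used in \cite{BSW26}.

\begin{lemma}\label{lem:key}
Let $\theta:H\to M$ be a morphism of modules with $\dim H<\infty$, and let $K\subset M$ be a complete submodule. Then $\theta^{-1}(K)$ is complete in $H$. In particular, if $H$ is full, then $\theta(H)\subset K$.
\end{lemma}
\begin{proof}
Let $N$ be the submodule $\theta^{-1}(K)$. The functions $\xi\mapsto\dist(\xi,N)$ and $\xi\mapsto\dist(\theta\xi,K)$ both define norms on the finite dimensional space $H/N$. So there is a constant $C$ such that
\[
\dist(\xi,N)\le C\dist(\theta\xi,K)\qquad(\xi\in H).
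\]
Apply this to the vectors $A_\lambda\xi$, square, and sum over $\lambda\in\Lambda^{\le n}$. Since $\theta$ intertwines the $A_\lambda$, taking the infimum over $n$ gives $\rho_N(\xi)\le C\rho_K(\theta\xi)=0$.
\end{proof}

\subsection{The equivalence of categories}
An isomorphism $\Pi(K)\to L$ carries $K$ onto a complete submodule of $L$. Conversely, by Proposition~\ref{prop:extend}, $L$ is the lift of any of its complete submodules. Hence $L$ has finite Pythagorean dimension exactly when it has a finite dimensional complete submodule.

\begin{proof}[Proof of Theorem~\ref{theo:A}]
\emph{The functor $\Sigma$.}
Given $L$ in $\Repf$, choose a complete submodule $\Sigma(L)$ of least dimension. It is full, because its complete submodules also generate $L$. Lemma~\ref{lem:key}, applied to the inclusion $\Sigma(L)\to L$, shows that it lies in every complete submodule of $L$. So it is the smallest one.

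If $T:L\to L'$ is an intertwiner in $\Repf$, then the same lemma, applied to $T|_{\Sigma(L)}$, gives $T\Sigma(L)\subset\Sigma(L')$. Restriction thus makes $\Sigma$ a functor with values in $\Modf$.

\emph{Equivalence.}
Let $H$ be full. The submodule $\Sigma\Pi(H)$ lies in $H$ and is complete in it, so $\Sigma\Pi(H)=H$. As $\Pi(\theta)$ extends $\theta$, the functor $\Sigma\Pi$ is the identity.

By Proposition~\ref{prop:extend}, the inclusion $\Sigma(L)\to L$ extends to a unitary intertwiner $U_L:\Pi\Sigma(L)\to L$. For $T:L\to L'$, the intertwiners $TU_L$ and $U_{L'}\Pi\Sigma(T)$ agree on $\Sigma(L)$, so they are equal. Hence $U$ is a natural isomorphism from $\Pi\Sigma$ to the identity.

\emph{Isomorphism classes.}
An equivalence preserves isomorphism. A unitary morphism lifts to a unitary intertwiner by Proposition~\ref{prop:extend}, and a unitary intertwiner $L\to L'$ maps $\Sigma(L)$ onto $\Sigma(L')$.

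\emph{Irreducibility.}
Let $H$ be full. Suppose that $H$ is irreducible, and let $E$ be the projection onto a subrepresentation of $\Pi(H)$. Then $E$ restricts to an idempotent morphism of $H=\Sigma\Pi(H)$, which must be $0$ or $1$. Hence $E$ is $0$ or $1$. Conversely, if $\Pi(H)$ is irreducible, then every nonzero submodule of $H$ generates it, and so equals $H$ by fullness. The statement for $\Sigma$ follows from $L\simeq\Pi\Sigma(L)$.
\end{proof}

Isomorphic representations are unitarily equivalent, by polar decomposition. The same is therefore true of full modules. Note also that \emph{a finite dimensional irreducible module is full}, since $\rho_{\{0\}}(\xi)=\|\xi\|$ by \eqref{eq:pyth}.

\subsection{Residual subspaces and decompositions}
In \cite{BSW26}, the orthogonal complement $H\ominus N$ of a submodule $N$ is called \emph{residual} if it contains no nonzero submodule, and $H$ is called full if it has no nonzero residual subspace. Full modules are also described there as orthogonal sums of irreducible ones. We check that both descriptions agree with ours.

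\begin{proposition}\label{prop:residual}
Let $H$ be a finite dimensional module.
\begin{enumerate}
\item A submodule $N$ is complete if and only if $H\ominus N$ is residual.
\item $H$ is full if and only if it is an orthogonal sum of irreducible submodules.
\end{enumerate}
\end{proposition}
\begin{proof}
Proof of (1). On a submodule orthogonal to $N$ we have $\rho_N(\xi)=\|\xi\|$ by \eqref{eq:pyth}. If $N$ is complete, such a submodule is zero. If $N$ is not complete, the projection $E$ of $\Pi(H)$ onto $\gen N^\perp$ is a nonzero intertwiner. It maps the generating submodule $\Sigma\Pi(H)\subset H$ into itself. Hence $E\,\Sigma\Pi(H)$ is a nonzero submodule of $H$ orthogonal to $N$.

Proof of (2). Let $N$ be the sum of a maximal family of mutually orthogonal irreducible submodules. Then $H\ominus N$ is residual, so $N$ is complete by (1). If $H$ is full, then $N=H$. Conversely, irreducible submodules are full, so by Lemma~\ref{lem:key} they lie in every complete submodule. If they span $H$, then $H$ is full.
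\end{proof}

\section{Pythagorean dimension vector}

The \emph{dimension vector} of a module $H$ is the function $v\mapsto\dim H_v$. The \emph{Pythagorean dimension vector} of $L$ in $\Repf$ is the dimension vector of $\Sigma(L)$. It is finitely supported, and it depends only on the class of $L$ by Theorem~\ref{theo:A}. It is also the coordinatewise minimum of the dimension vectors of the modules $K$ with $\Pi(K)\simeq L$, since the image of any such $K$ in $L$ contains $\Sigma(L)$.

Finite dimensional irreducible modules are full, so Theorem~\ref{theo:A} has the following immediate consequence.

\begin{corollary}\label{cor:classification}
The spectrum of $\cOL$ is partitioned by the sets $\Spec(d)$, $d\in\N[\Lambda^0]\sqcup\{\infty\}$. For $d\in\N[\Lambda^0]$, the functor $\Pi$ induces a bijection from the unitary equivalence classes of irreducible modules with dimension vector $d$ onto $\Spec(d)$.
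\end{corollary}

\section{Moduli spaces for directed graphs}

It remains to put a manifold structure on the classes of irreducible modules.

\begin{center}\textbf{In this section $k=1$ and $d\in\N[\Lambda^0]$.}\end{center}

\subsection{Matrix modules}
Let $\mr(d)$ be the set of module structures on $H=\bigoplus_v\C^{dv}$ with $H_v=\C^{dv}$, and let $\Irr(d)\subset\mr(d)$ consist of the irreducible ones. A point of $\mr(d)$ is a family of matrices $A_e:\C^{d\,r(e)}\to\C^{d\,s(e)}$ indexed by the edges. The only constraint is that, for each vertex $v$ that is not a source, the block column
\[
R_v:=(A_e)_{e\in v\Lambda^1}:\C^{dv}\to\C^{D(v)}
\]
is an isometry.

Every module with dimension vector $d$ is unitarily equivalent to a point of $\mr(d)$. Unitary morphisms preserve the spaces $H_v$. So the unitary equivalence classes in $\mr(d)$ are the orbits of the compact Lie group
\[
\PU(d):=\Big(\prod_{v:\,dv>0}U(dv)\Big)\Big/U(1),
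\]
which acts by conjugation. For $d\neq0$ this group has dimension $\sum_v(dv)^2-1$.

\subsection{The manifold of irreducible classes}
We use the quotient manifold theorem \cite[Corollary~21.6 and Theorem~21.10]{Lee12}: if a compact Lie group $G$ acts smoothly and freely on a smooth manifold $M$, then $M/G$ is a manifold of dimension $\dim M-\dim G$, with a unique smooth structure for which $M\to M/G$ is a submersion.

\begin{proof}[Proof of Theorem~\ref{theo:B}]
The partition and the bijection are given by Corollary~\ref{cor:classification}. Assume that $\Irr(d)\neq\emptyset$.

Suppose first that $dv>0$ for some source $v$. Every line in $H_v$ is then a submodule, so $d=\delta_v$. All the matrices $A_e$ are empty, and $\Irr(d)$ is a point.

Otherwise $\mr(d)$ is the finite product, over the vertices with $dv>0$, of the Stiefel manifolds $U(D(v))/U(D(v)-dv)$ of isometries $\C^{dv}\to\C^{D(v)}$. It therefore has dimension $\sum_vdv\,(2D(v)-dv)$.

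A point $A$ of $\mr(d)$ is reducible exactly when there is an orthogonal projection $p\neq0,1$ of $H$ with $(1-p)A_\lambda p=0$ for all $\lambda$. The pairs $(A,p)$ with this property form a compact set. So the reducible points form a closed set, and $\Irr(d)$ is open in $\mr(d)$.

If a unitary $u\in\prod_vU(dv)$ fixes $A\in\Irr(d)$, then its eigenspaces are submodules, so $u$ is scalar. Hence $\PU(d)$ acts smoothly and freely on $\Irr(d)$, and the quotient is a manifold of dimension
\[
\sum_vdv\,(2D(v)-dv)-\Big(\sum_v(dv)^2-1\Big)=1+2\sum_vdv\,(D(v)-dv).\qedhere
\]
\end{proof}

\section{Two examples}\label{sec:examples}

\subsection{A graph with a source}
Let $\Lambda$ have two vertices $v,w$ and a single edge, with source $v$ and range $w$. Then $\cOL\simeq M_2(\C)$. Its irreducible representation $L=\C^2$ has $\Sigma(L)=L_v$, so $\Spec(\delta_v)$ is a point. Here $D(v)=0$, and the general formula would give dimension $-1$. The exception in Theorem~\ref{theo:B} thus cannot be dropped.

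\subsection{The role of finite dimension}
Let $\Lambda$ have one vertex and one loop $e$. Let $L=\ell^2(\Z)$, with basis $(\varepsilon_j)$ and $X_e^*\varepsilon_j=\varepsilon_{j+1}$. Each $K_j:=\overline{\operatorname{span}}\{\varepsilon_l:\ l\ge j\}$ is a complete submodule, but $\bigcap_jK_j=\{0\}$. So $L$ has no smallest complete submodule, and the finiteness hypothesis in Theorem~\ref{theo:A} is needed.

\end{document}
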